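\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\O{\mathcal{O}}
\def\I{\mathcal{I}}
\def\A{\mathcal{A}}
\def\h{\mathfrak{h}}
\def\g{\mathfrak{g}}
\def\Inv{\operatorname{Inv}}
\def\Aut{\operatorname{Aut}}
\def\vol{\mathrm{vol}}
\newcommand{\tup}[1]{\langle{#1}\rangle}

\title{Projective manifolds with an equivariant Bruhat atlas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
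A Bruhat atlas covers a stratified manifold by Schubert cells of one Kac--Moody flag variety, so that the strata become Kazhdan--Lusztig varieties. We classify the smooth projective varieties that have a torus-equivariant Bruhat atlas, assuming that the torus has finitely many fixed points on the Schubert varieties involved. They are exactly the products of cominuscule flag varieties and full flag varieties. Previously the classification was known for toric surfaces, by work of Elek.
\end{abstract}
\maketitle

\section{Introduction}

In \cite{El16}, Elek began the classification of manifolds with an equivariant Bruhat atlas, and showed that the only toric surfaces among them are $\P^2$ and $\P^1\times\P^1$. In this paper we carry out the classification for projective manifolds of every dimension, with no toric hypothesis. We assume that the torus has finitely many fixed points on the Schubert varieties that occur in the atlas. We prove that \emph{a smooth projective variety has such an atlas if and only if it is a product of cominuscule flag varieties and full flag varieties} (Theorem~\ref{thm:main}). In particular the variety is homogeneous, although a torus is the only group assumed to act on it.

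Bruhat atlases were introduced by He, Knutson and Lu \cite{HKL}. Such an atlas identifies the charts of a stratified manifold with Schubert cells $X^w_\circ$ in the flag variety of a Kac--Moody group $H$, and the strata with the Kazhdan--Lusztig varieties $X^w_\circ\cap X_v$. The strata then inherit normality, Frobenius splittings and Gr\"obner degenerations to subword complexes. In affine type $A$, Elek and Huang \cite{EH19} found explicit Gr\"obner bases, which allow one to compute in these charts. The atlas is equivariant when a single homomorphism of tori makes all the charts equivariant. Restrictions of the classes of the strata to fixed points are then specializations of those of the Schubert classes of $H$. One would like to know which manifolds can be studied in this way.

Many atlases have been constructed. Snider \cite{Sn10} found one on the Grassmannian with its positroid stratification, and Knutson, Woo and Yong \cite{KWY13} found one on $G/B$. Bruhat atlases on all $G/P$ and on wonderful compactifications of groups appear in \cite{HKL}, and further examples are due to Huang \cite{Hu19b} and Knutson--Sam \cite{KS21}. More general kinds of charts are used by Galashin--Karp--Lam \cite{GKL22}, Huang \cite{Hu19a}, Bao--He \cite{BH20} and He--Xie \cite{HX26}, often with applications to total positivity. As far as we know, Elek's theorem is the only earlier classification of projective manifolds with an equivariant Bruhat atlas.

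Our theorem shows that equivariance is very restrictive. The toric examples are the products of projective spaces (Corollary~\ref{cor:toric}). The wonderful compactification of a simple group of rank at least two is excluded, because it is not homogeneous. The varieties of $d$-step flags in $\C^m$ with $2\le d\le m-2$ are excluded too, whatever stratification and whatever $H$ one tries (Corollary~\ref{cor:dstep}). So the Kazhdan--Lusztig varieties used as charts for these varieties in \cite{GKL22,Hu19a} cannot be equivariantly replaced by whole Schubert cells.

Elek's method subdivides moment polygons, and has no evident counterpart when the torus is small. We work with vector fields instead, in three steps:
\begin{itemize}
\item[(A)] A description of the vector fields on a Schubert cell that are tangent to all strata, and of how the Chevalley generators $e_i$ fail to be tangent (Section~\ref{sec:local});
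\item[(B)] A gluing theorem that turns the local vector fields $e_i$ into global ones, which implies homogeneity (Proposition~\ref{prop:glue} and Theorem~\ref{thm:homog});
\item[(C)] An extension lemma that enlarges the torus, and lets us compare the root system of $G/P$ with an affine root system inside that of $H$ (Lemma~\ref{lem:extend}).
\end{itemize}
Step (A) rests on Knutson's Gr\"obner degeneration in Bott--Samelson coordinates, stated as Theorem~\ref{thm:knutson}. Steps (B) and (C) use Deligne's Hodge theory \cite{De71}, and step (B) also uses the extension theorem of Greb, Kebekus, Kov\'acs and Peternell \cite{GKKP11}.

Some of the ingredients are familiar from other settings. The vector fields in (B) play the role of Demazure's roots of a toric variety \cite{Dem70}. Trading logarithmic vector fields for logarithmic forms is a standard device in the deformation theory of log Calabi--Yau pairs; see \cite{KKP08}. The log canonicity we need is close to results of Kumar--Schwede \cite{KuS14}, and we prove it the way Knutson \cite{Kn09} proves Frobenius splitting. Reading the class of an invariant curve from right multiplication in the Weyl group is already done in \cite{El16}. The atlases on cominuscule and full flag varieties are essentially known, and we include their construction in Appendix~\ref{app}. What is new is that there are no other varieties.

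\section{Schubert cells and Bruhat atlases}

We use \cite{Kac90,Ku02} for Kac--Moody groups and \cite{El16} for atlases. All varieties are complex.

Let $H$ be a symmetrizable Kac--Moody group, with opposite Borel subgroups $B=T_HU$ and $B_-=T_HU_-$ and Weyl group $W$. Its simple roots $\alpha_i$, simple coroots $\alpha_i^\vee$ and fundamental weights $\omega_i$ are indexed by a finite set, and $\rho:=\sum_i\omega_i$. We identify $\h:=\operatorname{Lie}T_H$ with its dual by a nondegenerate $W$-invariant symmetric form with $(\alpha_i,\alpha_i)>0$. A vector is \textbf{positive} if it is a nonzero nonnegative combination of simple roots. The \textbf{inversion set} $\Inv(w)$ consists of the positive roots $\beta$ with $w^{-1}\beta$ negative.

We write $X^w_\circ:=BwB/B$ and $X_v^\circ:=B_-vB/B$, with closures $X^w$ and $X_v$. For $v\le w$, the \textbf{Kazhdan--Lusztig variety} $X^w_{\circ,v}:=X^w_\circ\cap X_v$ is irreducible and normal of dimension $\ell(w)-\ell(v)$; see \cite[Proposition 6.6]{Ku17}.

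A reduced word $w=s_{i_1}\cdots s_{i_n}$ gives \textbf{Bott--Samelson coordinates} $x_1,\dots,x_n$ on $X^w_\circ\cong\C^n$. The torus $T_H$ scales $x_k$ by the inversion $\beta_k:=s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}$, and the punctured $x_k$-axis lies in $X^\circ_{s_{\beta_k}w}$. We grade functions by giving $x_k$ the \textbf{degree} $\beta_k$. A vector field has degree $\mu$ if it raises degrees by $\mu$. Since the $\beta_k$ are positive, the homogeneous components of any germ at the origin are polynomial.

We need the case of divisors of Knutson's theorem \cite[Theorem 4]{Kn08}. For Kac--Moody groups, see also \cite{Kn09} and \cite[Theorem 5.2 and Appendix A]{EH19}.

\begin{thm}\label{thm:knutson}
If $s_i\le w$, then the equation of the hypersurface $X^w_{\circ,s_i}$ has lead monomial $\prod_{k:\,i_k=i}x_k$ in the lexicographic order with $x_1<\cdots<x_n$.
\end{thm}

We also recall the product decomposition of Kazhdan and Lusztig \cite{KL79}, in the form used in \cite{KWY13,BH20}.

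\begin{lemma}\label{lem:product}
There is a $T_H$-equivariant isomorphism $vB_-B/B\cong X^v_\circ\times X_v^\circ$ under which each point lies in the $B_-$-orbit of its first component and in the $B$-orbit of its second component.
\end{lemma}
\begin{proof}
Let $L:=vU_-v^{-1}$, $L_+:=L\cap U$ and $L_-:=L\cap U_-$. Each $g\in L$ factors uniquely as $g=g_+g_-=g_-'g_+'$ with $g_\pm,g_\pm'\in L_\pm$. Send $gvB$ to $(g_+'vB,\,g_-vB)$. For fixed $g_-$, the map $g_+\mapsto g_+'$ is right translation by $g_-$ on $L_-\backslash L\cong L_+$, so it is an automorphism of $L_+$.
\end{proof}

\begin{defn}\label{def:atlas}
Let $M$ be a smooth irreducible projective variety of dimension $n$. A \textbf{Bruhat atlas} on $M$ consists of a group $H$ as above and the following data:
\begin{enumerate}[(1)]
\item a stratification $M=\bigsqcup_{v\in I}Y_v^\circ$ into irreducible locally closed subvarieties, where $I=\bigcup_f[e,w(f)]\subset W$ and $f=Y^\circ_{w(f)}$ runs over the strata that are points;
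\item an open cover $M=\bigcup_fU_f$, with isomorphisms $U_f\cong X^{w(f)}_\circ$ that carry $U_f\cap Y_v^\circ$ onto $X^{w(f)}_\circ\cap X_v^\circ$ for all $v\in I$.
\end{enumerate}
If a torus $T$ acts on $M$, the atlas is \textbf{equivariant} when the $U_f$ are $T$-stable and one homomorphism $T\to T_H$ makes all the isomorphisms in (2) equivariant. We call an equivariant atlas \textbf{regular} if
\begin{enumerate}
\item[(R1)] $M^T$ is finite, and
\item[(R2)] $\alpha_i$ is nontrivial on $T$ whenever $s_i\in I$.
\end{enumerate}
\end{defn}

We write $Y_v$ for the closure of $Y_v^\circ$. We set $D_i:=Y_{s_i}$, which is empty if $s_i\notin I$, and $D:=\sum_iD_i$. Since $T$ acts linearly on each chart, (R1) implies that $M^T$ is the set of points $f$.

\begin{rmk}\label{rmk:def}
The definition of an equivariant atlas in \cite{El16} also asks for an equivariant degeneration of $M$ to $M':=\bigcup_fX^{w(f)}$ that carries $-K_M$ to $\O(\rho)$. We never use this axiom, and the examples in Appendix~\ref{app} satisfy it, so our classification holds for either definition.

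The union $M'$ contains the cells $X_\circ^{w(f)}$ and the lines $X^{s_i}$ for $s_i\in I$. Hence the atlas is regular whenever $T$ has finitely many fixed points on $M'$. Condition (R2) enters only through Proposition~\ref{prop:glue}. We do not know whether it follows from (R1).
\end{rmk}

\section{Vector fields on Schubert cells}\label{sec:local}

In this section we work on a single cell $X^w_\circ$, and write $D_i:=X^w_{\circ,s_i}$ and $D:=\sum_iD_i$. The group $B$ acts on the cell, so the Chevalley generators $e_i$ and the elements $h\in\h$ define vector fields on it, of degrees $-\alpha_i$ and $0$. A vector field on an open subset is \textbf{logarithmic} if it preserves the ideal of $D$.

Let $\lambda$ be a dominant weight, and choose extremal vectors $\mathbf{v}_{v\lambda}$ in the integrable module of highest weight $\lambda$. To the point $x=uwB$, with $u\in U$, we attach the vector $\mathbf{v}_\lambda(x):=u\mathbf{v}_{w\lambda}$. If $x\in X_v^\circ$, then
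\begin{equation}\label{eq:top}
\mathbf{v}_\lambda(x)\in\C^\times\mathbf{v}_{v\lambda}+(\text{vectors of weights less than }v\lambda).
\end{equation}
Let $\Delta_{v\lambda}(x)$ be the coefficient of $\mathbf{v}_{v\lambda}$ in $\mathbf{v}_\lambda(x)$. This function has degree $v\lambda-w\lambda$. We put $\Delta_i:=\Delta_{\omega_i}$ and $p_i:=e_i\Delta_i$, so $p_i$ is a nonzero multiple of $\Delta_{s_i\omega_i}$. By \eqref{eq:top}, $\Delta_i$ vanishes exactly on $D_i$, and $p_i$ has no zero on $X^\circ_{s_i}$. Hence $\Delta_i$ generates the ideal of $D_i$.

\begin{lemma}\label{lem:tangent}
Let $v\le w$.
\begin{enumerate}[(a)]
\item If $s_iv>v$, then $e_i$ is tangent to $X^w_{\circ,v}$.
\item If $s_iv<v$, then some function $F$ vanishes on $X^w_{\circ,v}$ while $e_iF$ has no zero on $X^w_\circ\cap X_v^\circ$.
\item Every logarithmic vector field is tangent to $X^w_{\circ,v}$.
\end{enumerate}
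\end{lemma}
\begin{proof}
(a) The root subgroup of $\alpha_i$ maps $X_u^\circ$ into $X_u^\circ\cup X_{s_iu}^\circ$. If $u\ge v$ then $s_iu\ge v$, by the lifting property.

(b) Here $e_i\mathbf{v}_{v\rho}\ne0$. Take a linear functional that is nonzero on this vector and kills all other weight spaces, and let $F(x)$ be its value on $\mathbf{v}_\rho(x)$. Both claims follow from \eqref{eq:top}.

(c) A derivation that preserves an ideal preserves its minimal primes. This settles the case $\ell(v)=1$. If $\ell(v)\ge2$, then $v$ covers two different elements $v_1,v_2$, and $X^w_{\circ,v}$ is a component of $X^w_{\circ,v_1}\cap X^w_{\circ,v_2}$. We conclude by induction.
\end{proof}

So $e_i$ is tangent to $D_j$ for $j\ne i$. For $s_i\le w$, let $\sigma_i$ be the image of $e_i$ in the normal bundle $\O(D_i)|_{D_i}$. In the trivialization given by $\Delta_i$, it is the function $p_i|_{D_i}$. The point of the next lemma is that the multiplicities do not depend on $w$.

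\begin{lemma}\label{lem:divisor}
The divisor of $\sigma_i$ on $D_i$ is $\sum_{j\ne i}m_{ij}X^w_{\circ,s_js_i}$, where $m_{ij}:=-\tup{\alpha_i,\alpha_j^\vee}$.
\end{lemma}
\begin{proof}
By \eqref{eq:top}, $p_i$ has no zero on $X^\circ_{s_i}$ or on any $X^\circ_{s_is_j}$ with $j\neq i$. It remains to find its order along $X^w_{\circ,s_js_i}$. Let $y$ be a general point of this divisor. By Lemma~\ref{lem:tangent}, the curve $t\mapsto\exp(te_j)y$ lies in $D_i$ and is transverse to the divisor. The $\alpha_j$-string of weights through $s_i\omega_i$ ends at $s_js_i\omega_i=s_i\omega_i-m_{ij}\alpha_j$. So \eqref{eq:top} shows that $p_i(\exp(te_j)y)$ is a nonzero multiple of $t^{m_{ij}}$.
\end{proof}

\begin{example}
Let $H=SL_3$ and $w=s_1s_2s_1$. The cell consists of the flags given by the columns of
\[\begin{bmatrix}y&z&1\\x&1&0\\1&0&0\end{bmatrix}.\]
Here $\Delta_1=y$, $\Delta_2=y-xz$ and $e_1=x\partial_y+\partial_z$. Thus $e_1\Delta_2=0$, while $p_1=x$ vanishes to order one along $X^w_{\circ,s_2s_1}=\{x=y=0\}$.
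\end{example}

\begin{lemma}\label{lem:lc}
The pair $(X^w_\circ,D)$ is log canonical, and the form $dx_1\wedge\cdots\wedge dx_n/\prod_i\Delta_i$ is $T_H$-invariant. Each nonempty $D_i$ is rational, and its invertible functions are constant.
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:knutson}, $\Delta:=\prod_i\Delta_i$ has lead monomial $x_1\cdots x_n$. So $\Delta$ degenerates to this monomial under a rescaling of the coordinates. By semicontinuity of the log canonical threshold \cite{DK01}, the pair is log canonical at the origin. A one-parameter subgroup of $T_H$ contracts the cell to the origin. Hence the pair is log canonical everywhere, and the units on $D_i$ are constant. Both $\Delta$ and $x_1\cdots x_n$ have degree $\rho-w\rho$, which gives the invariance. Finally, the irreducible polynomial $\Delta_i$ is linear in the largest variable it involves, so $D_i$ is rational.
\end{proof}

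A logarithmic vector field $\xi$ acts on the normal bundle of $D_i$, compatibly with the Lie bracket. Define $\theta_i(\xi)$ by $\xi\cdot\sigma_i=\theta_i(\xi)\sigma_i$. Explicitly,
\[\theta_i(\xi)=\Big(\frac{\xi p_i}{p_i}-\frac{\xi\Delta_i}{\Delta_i}\Big)\Big|_{D_i}.\]
This function is regular, since $D_i$ is normal and $\xi$ is tangent to the zero divisor of $\sigma_i$. The map $\theta_i$ is linear over functions and preserves degrees. For $h\in\h$ we have $\theta_i(h)=-\alpha_i(h)$.

\begin{lemma}\label{lem:rigid}
\begin{enumerate}[(a)]
\item The degree of a nonzero homogeneous logarithmic vector field on $X^w_\circ$ is a nonnegative combination of elements of $\Inv(w)$.
\item Let $\xi$ be a logarithmic vector field of degree $0$ on $X^w_\circ$. If $\theta_i(\xi)=0$ for all $s_i\le w$, then $\xi=0$.
\item Suppose $w$ covers $v$, and let $\xi$ be a logarithmic vector field of degree $0$ on $V:=X^w_\circ\cap vB_-B/B$. If $\xi$ vanishes on the curve $X^w_\circ\cap X_v^\circ$ and $\theta_i(\xi)=0$ for all $s_i\le v$, then $\xi=0$.
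\end{enumerate}
\end{lemma}
\begin{proof}
(a) Decompose the field $\xi$ according to the $\Z^n$-grading by monomials. Let $\xi'=x^{\mathbf m}\sum_kc_kx_k\partial_k$ be the component with $\mathbf m\in\Z^n$ lexicographically largest. Then $\xi'(x_1\cdots x_n)$ is zero or is, up to a scalar, the lead term of $\xi\Delta$. Since $\Delta$ divides $\xi\Delta$, it is divisible by $x_1\cdots x_n$ in both cases. If some $m_k$ were negative, then $c_k$ would be the only nonzero coefficient, and this divisibility would fail. So $\mathbf m\ge0$, and $\xi$ has degree $\sum_k m_k\beta_k$.

(b) For every $i$, the bracket $[\xi,e_i]$ is tangent to $D_j$ for $j\ne i$, and to $D_i$ by hypothesis. It has degree $-\alpha_i$, so it is zero by (a). Thus $\xi$ is invariant under $U$, which acts transitively. It vanishes at the origin by Lemma~\ref{lem:tangent}(c), hence everywhere.

(c) Write $w=s_\beta v$ with $\beta$ positive. Lemma~\ref{lem:product} gives a stratified isomorphism $V\cong X^v_\circ\times\C^\times$, where the coordinate $y$ on $\C^\times$ has degree $\beta$. Write
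\[\xi=\sum_{m\in\Z}y^m(g_m\,y\partial_y+\xi_m),\]
where $g_m$ is a function and $\xi_m$ is a logarithmic field on $X^v_\circ$, both of degree $-m\beta$. Since $\beta$ and $v^{-1}\beta$ are both positive, no nonzero multiple of $\beta$ is a nonnegative combination of $\Inv(v)$. By (a), only $m=0$ occurs. The constant $g_0$ is zero because $\xi$ vanishes on the curve.

By Lemma~\ref{lem:divisor}, the sections $\sigma_i$ coming from $X^w_\circ$ and from $X^v_\circ$ have the same divisor on $V\cap D_i$. So they differ by a unit, which has the form $cy^r$ and is killed by $\xi=\xi_0$. Now (b), applied on $X^v_\circ$, gives $\xi_0=0$.
\end{proof}

\section{Homogeneity of manifolds with an equivariant atlas}

In this section $M$ has an equivariant Bruhat atlas that satisfies (R1). By Section~\ref{sec:local}, the pair $(M,D)$ is log canonical, and each nonempty $D_i$ is normal and rational.

\subsection{The volume form and the normal sections}

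\begin{lemma}\label{lem:trivial}
Let $Z$ be a normal rational projective $T$-variety with $Z^T$ finite. A $T$-equivariant line bundle on $Z$ with the same weight at all fixed points has a nowhere vanishing section.
\end{lemma}
\begin{proof}
Choose a one-parameter subgroup with the same fixed points as $T$. Under it, every curve degenerates to a sum of orbit closures. The degree of the bundle on an orbit closure is proportional to the difference of the weights at its ends, so the bundle is numerically trivial. Its pullback to a resolution of $Z$ is then trivial, because the resolution is smooth, projective and rational. Since $Z$ is normal, the bundle is trivial.
\end{proof}

\begin{prop}\label{prop:sections}
\begin{enumerate}[(a)]
\item The bundle $\O(K_M+D)$ has a nowhere vanishing section $\vol$. On each chart it is $T_H$-invariant.
\item For $s_i\in I$, the bundle $\O(D_i)|_{D_i}$ has a section that restricts, on each chart meeting $D_i$, to a nonzero constant multiple of the section $\sigma_i$ of that chart.
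\end{enumerate}
\end{prop}
\begin{proof}
(a) By Lemma~\ref{lem:lc}, the bundle has an invariant generator on each chart, so Lemma~\ref{lem:trivial} applies. The global generator differs from the local one by a unit on $\C^n$, which is constant.

(b) By Lemma~\ref{lem:divisor}, the divisor $Z_i:=\sum_{j\ne i}m_{ij}Y_{s_js_i}$ on $D_i$ is cut out by $\sigma_i$ on every chart. Hence it is Cartier, and the local sections $\sigma_i$ generate $\O(D_i)|_{D_i}(-Z_i)$. They all have degree $-\alpha_i$. Since the same homomorphism $T\to T_H$ is used on every chart, this bundle has the same weight at all fixed points. Apply Lemma~\ref{lem:trivial}, and recall that the units on $D_i\cap U_f$ are constant.
\end{proof}

In particular, the functions $\theta_i(\xi)$ do not depend on the chart.

\begin{example}
Every smooth projective toric variety has a Bruhat atlas with $H$ a product of copies of $SL_2$, one for each boundary divisor. Each chart is equivariant for its own homomorphism $T\to T_H$. But all $m_{ij}$ vanish, so the atlas can be equivariant only if every $D_i$ has trivial normal bundle.

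On the other hand, $\P^2$ has an equivariant atlas with $H$ of affine type $A_2$. Here $D_i=\{z_i=0\}$ for $i\in\Z/3$, and the fixed points have the labels $s_{i+1}s_i$. The section $\sigma_i$ vanishes at $D_i\cap D_{i+1}$, and is the normal component of the global vector field $z_{i+1}\,\partial/\partial z_i$.
\end{example}

\subsection{Gluing the Chevalley generators}

Let $X$ be a smooth variety, and let $\overline X$ be a smooth compactification whose boundary $\partial$ has normal crossings. By \cite[\S3.2]{De71},
\begin{equation}\label{eq:hodge}
H^q(\overline X,\Omega^p(\log\partial))=\operatorname{gr}_F^pH^{p+q}(X,\C).
\end{equation}
A \textbf{log form} on $X$ is a global section of some $\Omega^p(\log\partial)$. This notion does not depend on $\overline X$, and log $p$-forms embed in $H^p(X,\C)$. Therefore \emph{a torus acting on $X$ fixes every log form on $X$.}

Restrictions of log forms to open subsets are log forms. If $E$ is a smooth closed divisor in $X$, then a log form on $X\setminus E$ has a logarithmic pole along $E$, and its residue is a log form on $E$. The contraction of a log form with a vector field coming from a torus action is a log form, as one sees on an equivariant compactification. Finally, $\vol$ is a log form on $M\setminus D$, because $(M,D)$ is log canonical.

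Let $\A$ be the sheaf of logarithmic vector fields on $M$.

\begin{lemma}\label{lem:hodge}
The torus $T$ acts trivially on $H^1(M,\A)$.
\end{lemma}
\begin{proof}
Let $\pi:\widetilde M\to M$ be a $T$-equivariant log resolution that is an isomorphism away from the singular locus of $D$. Let $\widetilde D$ be the reduced preimage of $D$. The extension theorem \cite[Theorem 1.5]{GKKP11} says that, for a log canonical pair, the sheaves $\pi_*\Omega^p(\log\widetilde D)$ are reflexive. (There $\widetilde D$ is the largest reduced divisor over the non-klt locus, and here that locus is $D$.)

The sheaf $\A$ is also reflexive. Contraction with $\vol$ identifies it with $\pi_*\Omega^{n-1}(\log\widetilde D)$ outside a set of codimension two, hence everywhere. This identification is $T$-equivariant. The Leray spectral sequence and \eqref{eq:hodge} give an equivariant injection
\[H^1(M,\A)\hookrightarrow H^1\big(\widetilde M,\Omega^{n-1}(\log\widetilde D)\big)=\operatorname{gr}_F^{n-1}H^n(M\setminus D,\C).\]
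The connected group $T$ acts trivially on singular cohomology.
\end{proof}

\begin{prop}\label{prop:glue}
Suppose the atlas is regular, and let $s_i\in I$. There is a vector field $\hat e_i$ on $M$ that, on each chart, is the sum of a nonzero constant multiple of $e_i$ and a logarithmic field.
\end{prop}
\begin{proof}
Let $e_{i,f}$ be the field $e_i$ of the chart $U_f$. By Proposition~\ref{prop:sections}(b), we can rescale these fields so that their normal components along $D_i$ agree. They are tangent to $D_j$ for $j\ne i$. So the differences $e_{i,f}-e_{i,f'}$ form a \v Cech cocycle with values in $\A$. The torus scales this cocycle by a character, which is nontrivial by (R2). By Lemma~\ref{lem:hodge}, the cocycle is a coboundary. Subtracting the corresponding logarithmic fields from the $e_{i,f}$ makes them agree on overlaps.
\end{proof}

\begin{thm}\label{thm:homog}
A smooth projective variety with a regular equivariant Bruhat atlas is a flag variety $G/P$, where $G=\Aut^\circ(M)$ is semisimple.
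\end{thm}
\begin{proof}
Fix $f\in M^T$. Call $v\in I$ \emph{reached} if the orbit $Gf$ contains a nonempty subset $O$ of the smooth locus of $Y_v^\circ$ that is open in the classical topology. The element $w(f)$ is reached.

Suppose $v$ is reached and $s_iv<v$. By Lemma~\ref{lem:tangent}, the field $\hat e_i$ is tangent to $Y_{s_iv}$, and is not tangent to $Y_v$ at any point of $O$. So $(t,y)\mapsto\exp(t\hat e_i)y$ maps $\C\times O$ into $Gf\cap Y_{s_iv}$, and is an immersion along $t=0$. Since $\dim Y_{s_iv}=\dim Y_v+1$, the element $s_iv$ is reached.

By induction the identity is reached, so $Gf$ is open. A closed $G$-orbit contains a $T$-fixed point, so it is open and equals $M$. A homogeneous projective variety is the product of an abelian variety and a flag variety \cite{BR62}. The abelian factor is trivial because $M$ is rational.
\end{proof}

\begin{cor}\label{cor:toric}
A smooth projective toric variety has a Bruhat atlas that is equivariant for its dense torus if and only if it is a product of projective spaces.
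\end{cor}
\begin{proof}
The $n$ inversions of $w(f)$ restrict to independent characters of $T$. They lie in the span of the at most $n$ simple roots $\alpha_i$ with $s_i\le w(f)$. So these simple roots are independent on $T$ as well, and the atlas is regular. By Theorem~\ref{thm:homog}, $M=G/P$. A torus has a dense orbit, so each irreducible factor has dimension at most the rank of its group. Such a factor is a projective space. The converse is a case of Proposition~\ref{prop:exist}.
\end{proof}

\section{Classification of manifolds with an equivariant atlas}

The \textbf{cominuscule} flag varieties are the varieties $G/P$ with $G$ simple and the unipotent radical of $P$ abelian. They are the Grassmannians, quadrics, Lagrangian Grassmannians and spinor varieties, together with the Cayley plane and the Freudenthal variety. This section is devoted to the main theorem.

\begin{thm}\label{thm:main}
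A smooth projective variety has a regular equivariant Bruhat atlas, for some stratification and some torus action, if and only if it is a product of cominuscule flag varieties and full flag varieties.
\end{thm}

In view of Theorem~\ref{thm:homog}, we assume from now on that $M=G/P$ with $G=\Aut^\circ(M)$, and that $M$ has an equivariant atlas satisfying (R1). Choose a one-parameter subgroup $\tau$ of $T$ with finitely many fixed points. Every root of $G$ occurs as a tangent weight at some fixed point, so the centralizer of $\tau$ in $G$ is a maximal torus $T_G$. It has the same fixed points as $T$. Let $f_0$ be the fixed point at which all weights of $\tau$ are positive.

Write $M=\Sigma\times M_1$, where $\Sigma$ is the flag variety of one simple factor of $G$, and identify $\Sigma$ with the slice through $f_0$. \emph{We assume that $\Sigma$ is not a full flag variety.} Each weight $a$ of $T_G$ on $T_f\Sigma$ is tangent to a unique $T_G$-stable curve. This curve joins $f$ to another fixed point $f'$, where it has weight $-a$. Everything rests on the following statement.

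\begin{prop}\label{prop:key}
Two $T_G$-stable curves in $\Sigma$ with the same weights $\pm a$ have the same anticanonical degree.
\end{prop}

Before proving it, we show how it rules out a flag variety.

\begin{example}
Let $\Sigma$ be the variety of pairs (point, plane through it) in $\P^3$, so $-K_\Sigma=\O(3,3)$. The fixed points are the pairs $(\mathbf e_r,\mathbf e_s^*)$ with $r\ne s$. The curve from $(\mathbf e_1,\mathbf e_3^*)$ to $(\mathbf e_2,\mathbf e_3^*)$ has degree $3$. The curve from $(\mathbf e_1,\mathbf e_2^*)$ to $(\mathbf e_2,\mathbf e_1^*)$ has the same weights and has degree $6$. So $\Sigma$ cannot be a factor of $M$.
\end{example}

The attracting set of a fixed point $f$ under $\tau$ is a Schubert cell of $G/P$, and it lies in $U_f$. In particular $U_{f_0}$ is the big cell. Its complement is the union of the Schubert divisors $E_k$. Each $E_k$ is the closure of the attracting cell of a fixed point $f_k$ with exactly one negative weight, and this cell misses the other divisors $E_l$. The repelling curve $C_k$ of $f_k$ joins it to $f_0$. Let $K$ be the set of $k$ with $C_k\subset\Sigma$. These curves form a basis of $H_2(\Sigma)$, and
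\[M^\circ:=M\setminus\bigcup_{l\notin K}E_l=\Sigma\times(\text{big cell of }M_1).\]
For a curve $C\subset M$, define
\[\iota(C):=\sum_i(D_i\cdot C)\,\alpha_i^\vee\in\h.\]
By Proposition~\ref{prop:sections}(a), the anticanonical degree of $C$ is $\tup{\rho,\iota(C)}$. In particular $\iota(C)\neq0$.

The bundle $\O(D_i)$ has weight $\omega_i-w(f)\omega_i$ at $f$, since this is the degree of $\Delta_i$. For all $h\in\h$ we have
\begin{equation}\label{eq:moment}
h-w(f)^{-1}h=\sum_i\tup{\omega_i-w(f)\omega_i,\,h}\,\alpha_i^\vee.
\end{equation}

By a \textbf{null root} we mean a sum $\delta=\beta+\beta'$ of positive real roots with $\tup{\beta,\beta'^\vee}=\tup{\beta',\beta^\vee}=-2$. In this case $(\delta,\beta)=(\delta,\beta')=0$, and $\beta+m\delta$ is a real root for every $m\in\Z$.

\begin{lemma}\label{lem:edges}
For $k\in K$, the curve $C_k$ is a stratum $Y_v$. Write $w(f_0)=s_\beta v$ and $w(f_k)=s_{\beta'}v$ with $\beta,\beta'$ positive. Then $\delta_k:=\beta+\beta'$ is a null root and a positive multiple of $w(f_0)\iota(C_k)$. The $\delta_k$ are pairwise orthogonal and are trivial on $T$.
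\end{lemma}
\begin{proof}
In the chart $U_{f_k}$, the curve $C_k$ is the axis of the unique inversion $\beta'$ that is negative on $\tau$. Say $\beta'=\beta_r$ for a reduced word of $w(f_k)$. Suppose the word obtained by deleting the $r$th letter is not reduced, and let $q>r$ be the first position where it fails to be. Then $-s_{\beta_r}\beta_q$ is an inversion of the preceding prefix. It cannot be $s_{\beta_r}\beta_p$ with $r<p<q$, so it is $\beta_p$ for some $p<r$. Thus $\beta_p+\beta_q$ is a positive multiple of $\beta_r$, which contradicts the signs on $\tau$. Hence $w(f_k)$ covers $v:=s_{\beta'}w(f_k)$, and $C_k=Y_v$. The weights of this curve at its two ends are $\beta$ and $\beta'$, so $\beta+\beta'$ is trivial on $T$.

Put $\gamma:=v^{-1}\beta$ and $\gamma':=v^{-1}\beta'$. The weights of $\O(D_i)$ at $f_0$ and $f_k$ differ by
\[w(f_k)\omega_i-w(f_0)\omega_i=\tup{\omega_i,\gamma^\vee}\beta-\tup{\omega_i,\gamma'^\vee}\beta'.\]
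On $T$ this equals $(D_i\cdot C_k)\beta$. Therefore $\iota(C_k)=\gamma^\vee+\gamma'^\vee$.

Next, let $y$ denote either side of \eqref{eq:moment}. Since $(h-y,h-y)=(h,h)$, we have $(y,y)=2(h,y)$. The ring $H_T^*(M,\C)$ embeds in $H_T^*(M^T,\C)$, so
\[\sum_{i,j}(\alpha_i^\vee,\alpha_j^\vee)[D_i][D_j]=2\sum_i(\alpha_i^\vee,\,\cdot\,)\,[D_i]\quad\text{in }H_T^4(M,\C),\]
where $(\alpha_i^\vee,\,\cdot\,)$ is viewed in $H_T^2(\mathrm{pt},\C)$. The right side vanishes in ordinary cohomology.

By Borel's presentation, a quadratic relation among the divisor classes of $\Sigma$ is a multiple of the Killing form. The Killing form is nondegenerate, and $H^2(\Sigma)$ is a proper subspace of the weight space because $\Sigma$ is not a full flag variety. So there is no nonzero relation of this kind. It follows that
\[(\iota(C),\iota(C'))=0\quad\text{for all curves }C,C'\subset\Sigma.\]

In particular $\gamma^\vee+\gamma'^\vee$ is isotropic. So the integers $m:=-\tup{\gamma,\gamma'^\vee}$ and $m':=-\tup{\gamma',\gamma^\vee}$ are positive and satisfy $1/m+1/m'=1$. Hence $m=m'=2$, the roots $\gamma,\gamma'$ have equal length, and $s_\gamma$ fixes $\gamma+\gamma'$. We get $\delta_k=v(\gamma+\gamma')=w(f_0)(\gamma+\gamma')$, and the remaining claims follow.
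\end{proof}

Let $N$ be the span of the $\delta_k$ for $k\in K$. Then $N^\perp\subset\h$ contains both $N$ and the image of $\operatorname{Lie}T$.

\begin{lemma}\label{lem:null}
\begin{enumerate}[(a)]
\item For every $u\in W$, the vector $u\delta_k$ is positive. If $u\delta_k\in N$, then $u\delta_k=\delta_k$.
\item Let $\beta$ be a real root orthogonal to $N$. There is a $k\in K$ such that every element of $N$ of the form $\beta_1-c\beta$, with $\beta_1$ a real root and $c\in\R^\times$, is a multiple of $\delta_k$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\delta_k=\beta+\beta'$ as above, then $u$ makes only finitely many of the positive roots $\beta+m\delta_k$, $m\ge0$, negative. So $u\delta_k$ is positive. The roots $u\beta+mu\delta_k$ are positive for $m\gg0$ and negative for $m\ll0$. Hence for $m\gg0$ they have the same support as $u\delta_k$, and this support is connected.

The remaining claims are unchanged if we move all the $\delta_k$ by one element of $W$. So we may assume that $\delta:=\sum_k\delta_k$ has minimal height in its orbit. Then $(\delta,\alpha_j)\le0$ for all $j$. Since $(\delta,\delta)=0$, equality holds for $j$ in the support $J$ of $\delta$. By \cite[Chapter 4]{Kac90}, each component of $J$ is of affine type, and its real isotropic vectors form a line. Each $\delta_k$ spans one of these lines. So positive vectors in $N$ are antidominant. An orbit of $W$ contains at most one antidominant vector, which proves (a).

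In (b), both $\beta$ and $\beta_1$ are orthogonal to $\delta$. So each node in their supports lies in $J$ or has no neighbor in $J$. Supports of roots are connected, so each of the two roots is supported on one component of $J$ or away from $J$. Real roots are not isotropic. Hence $\beta_1-c\beta$ can be a nonzero element of $N$ only if both roots are supported on the same component of $J$. Take $\delta_k$ supported on that component.
\end{proof}

The torus $T$ may be as small as $\C^\times$. The next lemma lets the much larger space $N^\perp$ take its place. For $h\in\h$, let $h_f$ denote the vector field defined by $h$ on the chart $U_f$.

\begin{lemma}\label{lem:extend}
For $h\in N^\perp$, the field $h_{f_0}$ extends to a logarithmic vector field $\eta$ on $M^\circ$. At each $f\in\Sigma^T$ it vanishes, the eigenvalues of its linear part are $\beta(h)$ for $\beta\in\Inv(w(f))$, and its weight on $\O(D_i)|_f$ is $\tup{\omega_i-w(f)\omega_i,h}$.
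\end{lemma}
\begin{proof}
View $\eta:=h_{f_0}$ as a rational vector field on $M$. Its contraction $\varpi$ with $\vol$ is a log form on $U_{f_0}\setminus D$. So $\eta$ is regular and logarithmic at a general point of each $D_i$, and has at most a simple pole along each $E_l$. If $D_i$ meets $U_{f_0}$, then $\theta_i(\eta)=-\alpha_i(h)$.

\textbf{Step 1} (comparison with the chart at $f_k$). Fix $k\in K$, and let $v,\beta,\beta'$ be as in Lemma~\ref{lem:edges}. We use the grading of the chart $U_{f_k}$. Let $z$ be the coordinate of degree $\beta'$, so that $E:=\{z=0\}$ is the attracting cell of $f_k$. The function $\Delta_{v\rho}$ has degree a positive multiple of $\beta'$. All other inversions are positive on $\tau$, so no nonempty sum of them is a multiple of $\beta'$. Hence $\Delta_{v\rho}$ is a scalar times a power of $z$. The open set $vB_-B/B$ is defined by $\Delta_{v\rho}\ne0$, so the set $V$ of Lemma~\ref{lem:rigid}(c) is $\{z\ne0\}$.

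Put $\zeta:=\eta-h_{f_k}$. The field $z\zeta$ is regular and logarithmic near $E$, since $E$ misses the other $E_l$. We have $\theta_i(\zeta)=0$ for $s_i\le v$. Moreover $\zeta$ vanishes on $C_k$, because $\beta'(h)=-\beta(h)$. Let $z\zeta_0$ be the component of degree $\beta'$ of the germ of $z\zeta$ at the origin. The properties just listed are homogeneous, so they hold for $\zeta_0$ on $V$. Lemma~\ref{lem:rigid}(c) gives $\zeta_0=0$.

\textbf{Step 2} (extension across $E_k$). Suppose first that $E_k$ is not a component of $D$. The residue of $\varpi$ is a log form on $E\setminus D$. This variety is $T_H$-stable, so the residue is $T_H$-invariant. Along $E\setminus D$, the form $z\varpi$ is the wedge product of $dz$ with the residue. Since $\vol$ is invariant, $(z\zeta)|_E=(z\eta)|_E$ is homogeneous of degree $\beta'$. Thus it equals $(z\zeta_0)|_E=0$, and $\eta$ has no pole along $E_k$.

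Suppose instead that $E_k=D_i$. Then we already know that $\eta$ has no pole there. The function $\theta_i(\zeta)$ on $E$ is $\tau$-invariant, hence constant. So it equals $\theta_i(\zeta_0)=0$.

Therefore $\eta$ is regular and logarithmic on $M^\circ$, and $\theta_i(\eta)=-\alpha_i(h)$ whenever $D_i$ meets $M^\circ$.

\textbf{Step 3} (the other fixed points). Let $f\in\Sigma^T$. The germ of $\eta-h_f$ at $f$ is logarithmic, and is killed by $\theta_i$ for all $s_i\le w(f)$. By Lemma~\ref{lem:rigid}(a) and (b), all its homogeneous components have positive degree. So its linear part is strictly triangular when the coordinates are ordered by height, and $(\eta-h_f)\Delta_i/\Delta_i$ vanishes at $f$. Hence $\eta$ has the same eigenvalues and weights at $f$ as $h_f$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Let $h\in N^\perp$, with $\eta$ as in Lemma~\ref{lem:extend}. Since $\Sigma$ is complete, $\eta$ descends to a vector field on the big cell of $M_1$. That field vanishes at the origin, so $\eta$ is tangent to $\Sigma$, and its eigenvalues in the normal directions are the same at all points of $\Sigma^T$. The restriction $\eta|_\Sigma$ commutes with $\tau$, so it comes from $\operatorname{Lie}T_G$. In this way each weight $a$ of $T_f\Sigma$ becomes a linear form $a(h)$ on $N^\perp$. Comparing characteristic polynomials, we get an equality of multisets of linear forms
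\begin{equation}\label{eq:weights}
\{\beta|_{N^\perp}:\beta\in\Inv(w(f))\}=\{\text{weights of }T_f\Sigma\}\sqcup\Lambda,
\end{equation}
where $\Lambda$ does not depend on $f\in\Sigma^T$. None of these forms is zero, since none vanishes on $\tau$.

Let $C\subset\Sigma$ be a $T_G$-stable curve from $f$ to $f'$, with weight $a$ at $f$. The weights of $\eta$ on $\O(D_i)$ at $f$ and $f'$ differ by $(D_i\cdot C)\,a(h)$. By \eqref{eq:moment},
\begin{equation}\label{eq:step}
w(f')^{-1}h-w(f)^{-1}h=a(h)\,\iota(C)\qquad(h\in N^\perp).
\end{equation}

\textbf{Step 1} (the weights of $\Sigma$ vanish on $N$). By Lemma~\ref{lem:edges}, $\iota(C)\in w(f_0)^{-1}N$. Any two points of $\Sigma^T$ are joined by a chain of such curves. So \eqref{eq:step} with $h=\delta_k$ gives $w(f_0)w(f)^{-1}\delta_k\in N$ for all $f\in\Sigma^T$. By Lemma~\ref{lem:null}(a),
\begin{equation}\label{eq:const}
w(f)^{-1}\delta_k=w(f_0)^{-1}\delta_k\qquad(f\in\Sigma^T).
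\end{equation}
Now \eqref{eq:step} gives $a(\delta_k)=0$. By \eqref{eq:weights}, there are inversions $\beta$ of $w(f)$ and $\beta'$ of $w(f')$ that restrict to $a$ and $-a$. Both are orthogonal to $N$.

\textbf{Step 2} ($\beta$ is the only inversion of $w(f)$ that restricts to a multiple of $a$). Suppose an inversion $\beta_1$ restricts to $ca$ with $c<0$. Then $\beta_1-c\beta$ is a positive element of $N$, so it is a positive multiple of some $\delta_k$ by Lemma~\ref{lem:null}(b). But $w(f)^{-1}$ makes it negative, contradicting Lemma~\ref{lem:null}(a). So the multiset \eqref{eq:weights} contains no negative multiple of a weight of $T_f\Sigma$. Applying this at both $f$ and $f'$ shows that $\Lambda$ contains no multiple of $a$.

Consider the common zeros in $\Sigma$ of the fields $\eta$ with $a(h)=0$, and let $Z$ be the component through $f$. It is a component of the fixed locus of a subtorus of $T_G$, so it is smooth and projective. At each fixed point its tangent weights are multiples of $a$, and by the previous paragraph they all have the same sign. So every attracting cell of $\tau$ in $Z$ has dimension $0$ or $\dim Z$. As $H^2(Z)\ne0$, we get $\dim Z=1$. This proves the claim, and the same holds for $\beta'$ and $w(f')$.

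\textbf{Step 3} (the class of $C$). By Lemma~\ref{lem:null}(b), $\delta:=\beta+\beta'$ is a positive multiple of some $\delta_k$. In particular $u\delta$ is positive for all $u\in W$. Let $\Theta$ be the set of $t\in\R$ such that $\beta+t\delta$ is a positive multiple of a real root. It contains $0$ and $-1$.

Suppose $t\in\Theta$ and $-1<t<0$. If $\beta+t\delta$ is positive, it gives a second inversion of $w(f)$. If it is negative, then $\beta'-(1+t)\delta$ gives a second inversion of $w(f')$. Both contradict Step 2. The reflections $s_\beta$ and $s_{\beta'}$ show that $\Theta$ is stable under $t\mapsto-t$ and $t\mapsto-2-t$. Hence $\Theta=\Z$. By Step 2 again, for $t\in\Z$,
\[w(f)^{-1}(\beta+t\delta)>0\iff t\ge1,\qquad w(f')^{-1}(\beta+t\delta)>0\iff t\ge-1.\]

Let $g:=w(f)w(f')^{-1}$. It fixes $\delta$ by \eqref{eq:const}. Taking $h=\beta$ in \eqref{eq:step} gives
\[g\beta-\beta=(\beta,\beta)\,w(f)\iota(C)\in N.\]
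So $g\beta=\beta+m\delta$ for some $m\in\Theta$, by Lemma~\ref{lem:null}(b). Then $w(f')^{-1}(\beta+t\delta)=w(f)^{-1}(\beta+(t+m)\delta)$, and the two equivalences above force $m=2$. Using \eqref{eq:const}, we conclude that
\begin{equation}\label{eq:class}
\iota(C)=\frac{2}{(\beta,\beta)}\,w(f_0)^{-1}(\beta+\beta').
\end{equation}

\textbf{Step 4} ($\beta$ and $\beta'$ depend only on $a$). Suppose $a$ is also a weight at $f_*\in\Sigma^T$, with corresponding inversion $\beta_*$. Then $\beta_*-\beta\in N$, so $\beta_*=\beta+t\delta$ with $t\in\Theta=\Z$. Since $\beta_*$ is positive, $t\ge0$. So $\beta$ is an inversion of $w(f_*)$ too, and Step 2 gives $\beta_*=\beta$. The same argument applies to $-a$ and $\beta'$. By \eqref{eq:class}, the degree $\tup{\rho,\iota(C)}$ depends only on $a$.
\end{proof}

\begin{lemma}\label{lem:cominuscule}
The variety $\Sigma$ is cominuscule.
\end{lemma}
\begin{proof}
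Let $\lambda$ be the dominant weight of $-K_\Sigma$, and let $\Phi$ be the set of roots $a$ of the group of $\Sigma$ with $\tup{\lambda,a^\vee}>0$. For $a\in\Phi$, the curve with weights $\pm a$ through the base point has degree $\tup{\lambda,a^\vee}$. Translating by the Weyl group and applying Proposition~\ref{prop:key}, we see that conjugate elements of $\Phi$ have the same degree. If $a,b\in\Phi$ and $(a,b)<0$, then $s_ba\in\Phi$ has larger degree than $a$. So no two elements of $\Phi$ make an obtuse angle.

Number the simple roots $a_1,a_2,\dots$ as in Bourbaki. If $\Phi$ contained two of them, $a_r$ and $a_s$, then $a_r$ would make an obtuse angle with the sum of the other simple roots on the path from $r$ to $s$. So $\Phi$ contains just one simple root $a_r$. If its coefficient in the highest root is $1$, we are done. Otherwise, a root of minimal height with coefficient $2$ has the form $a_r+b$ with $b\in\Phi$. Since $(a_r,b)\ge0$, this root is longer than $a_r$, so $a_r$ is short.

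The cases $(B_m,a_m)$, $(C_m,a_1)$ and $(G_2,a_1)$ give a spinor variety, a projective space and a quadric, which are cominuscule. In each remaining case $\Phi$ contains an obtuse pair:
\[
\begin{array}{ll}
(C_m,a_r),\ 2\le r<m: & \varepsilon_1-\varepsilon_m\ \text{ and }\ \varepsilon_2+\varepsilon_m;\\
(F_4,a_3): & a_3\ \text{ and }\ a_2+a_3+a_4;\\
(F_4,a_4): & a_4\ \text{ and }\ a_1+2a_2+3a_3+a_4.
\end{array}
\]
So these cases do not occur.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A variety with a regular equivariant Bruhat atlas is a flag variety by Theorem~\ref{thm:homog}. By Lemma~\ref{lem:cominuscule}, each of its irreducible factors that is not a full flag variety is cominuscule. The converse is Proposition~\ref{prop:exist}.
\end{proof}

The proof of Lemma~\ref{lem:cominuscule} did not use (R2), so we also obtain the following.

\begin{cor}\label{cor:dstep}
For $2\le d\le m-2$, a variety of $d$-step flags in $\C^m$ has no Bruhat atlas that is equivariant for a torus with finitely many fixed points.
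\end{cor}

\appendix
\section{}\label{app}

Here we construct the atlases required by Theorem~\ref{thm:main}. The atlas on a full flag variety is that of \cite{KWY13}. The cominuscule case is due to Snider \cite{Sn10} for Grassmannians, and follows from \cite{HL15,GKL22,Hu19a} in general. We give a direct argument in which the equivariance is visible.

\begin{prop}\label{prop:exist}
Every product of cominuscule flag varieties and full flag varieties has an equivariant Bruhat atlas for which $T$ has isolated fixed points on the flag variety of $H$.
\end{prop}
\begin{proof}
Products of atlases are atlases, so we treat one factor, with simple group $G$, Weyl group $W_G$ and maximal torus $T$. In this proof $B$ and $B_-$ are Borel subgroups of $G$.

For $G/B$, take $H=G\times G$, and give the open Richardson variety $X^u_\circ\cap X_v^\circ$ the label $(v,w_0u)$. Lemma~\ref{lem:product}, followed by translation of the second factor by $w_0$, gives stratified isomorphisms $wB_-B/B\cong X^w_\circ\times X^{w_0w}_\circ$. All of them are equivariant for $t\mapsto(t,w_0tw_0^{-1})$.

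For a cominuscule variety, take $G$ adjoint, and let $\lambda$ be the corresponding minuscule coweight. A cocharacter $\nu$ conjugate to $\lambda$ gives a grading $\g=\g_{-1}\oplus\g_0\oplus\g_1$ with $\g_{\pm1}$ abelian. Let $P_\nu$ be the parabolic subgroup with Lie algebra $\g_{-1}\oplus\g_0$. Then $M$ is the set of these subgroups. Let $\I\subset G(\C[[t]])$ and $\I_-\subset G(\C[t^{-1}])$ be the preimages of $B$ and $B_-$, and put $z:=t/(t-1)$.

Label $P_\nu$ by the $\I_-$-orbit of $\nu(z)\I$ in the affine flag variety. This is well defined. Indeed, any other choice of $\nu$ is conjugate to the first by $\exp(X)$ with $X\in\g_{-1}$, and this multiplies $\nu(z)$ on the left by $\exp((1-z^{-1})X)=\exp(t^{-1}X)\in\I_-$.

For $\mu\in W_G\lambda$, the chart at $P_\mu$ consists of its conjugates by $\exp(Y)$, where $Y\in\g_1$ for the grading of $\mu$. Split $Y=Y_++Y_-$ into positive and negative root components. Since $1-z=1/(1-t)$, the corresponding conjugate $\nu$ of $\mu$ satisfies
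\[\nu(z)\I=\exp\Big(\frac{Y}{1-t}\Big)\mu(t)\I=\exp(Y_-)\exp(Y_++tY_-)\,\mu(t)\I.\]
Here $\exp(Y_-)\in\I_-$, and $Y\mapsto\exp(Y_++tY_-)\mu(t)\I$ is the parametrization of the Schubert cell of $\mu(t)$ by its root subgroups. So this map is a $T$-equivariant chart that respects the labels. Right translation by one element of length zero moves all these cells into the flag variety of the untwisted affine group $H$ of $G$. A finite cover of $T$ maps to $T_H$, and no real root is trivial on it.

It remains to see that the locus with a given label $v$ is irreducible. Its closure is irreducible in each chart, so the components of the closure are disjoint. Under a regular dominant cocharacter, a general point of a component flows to some $P_\mu$, and so has $Y_-=0$ in that chart. The group $G\cap\mu(t)\I\mu(t)^{-1}$ contains a Borel subgroup containing $T$, so the Bruhat decomposition of $G$ gives $v\in W_G\,\mu(t)$. This determines $\mu$. Thus all the components pass through the same point, and there is only one.
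\end{proof}

These atlases also satisfy the degeneration axiom of Remark~\ref{rmk:def}. For $G/B$, one uses the degeneration of the diagonal to $\bigcup_wX^w\times X_w$ \cite{BP00}. In the cominuscule case, one uses the global Schubert variety of $\lambda$, whose special fiber is the reduced union of the Schubert varieties of the $\mu(t)$ \cite{Zhu14}. In both families $\O(\rho)$ extends to a line bundle that is anticanonical on the general fiber.

\end{document}
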